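\documentclass[10pt,letterpaper,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Br}{\operatorname{Br}}
\DeclareMathOperator{\supp}{supp}

\title[A short proof of a weighted broad $L^2$ estimate]
{A short proof of the weighted broad $L^2$ estimate with exponent $13/62$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhao and Zhao showed that the broad extension operator of a plane curve with nonzero curvature obeys $\|\Br_AE_Sf\|_{L^2(X)}\lesssim R^\eps|X|^{13/62}\|f\|_2$ on one-dimensional Katz--Tao sets $X\subseteq B_R$. We give a short proof of their theorem from refined decoupling and the two-ends Furstenberg estimate. All the local bounds come from one tube counting lemma, and a Hilbert space argument replaces the induction on scales.
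\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Given a compact smooth curve $S\subseteq\R^2$ with nonzero curvature and arclength measure $\sigma_S$, write
\[
 E_Sf(x)=\int_Se^{ix\cdot\xi}f(\xi)\dd\sigma_S(\xi).
\]
One may ask for which $\alpha$ the inequality
\begin{equation}\label{eq:general}
 \|E_Sf\|_{L^2(X)}\lesssim|X|^\alpha\|f\|_{L^2(S)}
\end{equation}
holds. For arbitrary sets $X$, the Stein--Tomas theorem yields $\alpha=1/3$, and the bilinear version of \eqref{eq:general} holds with $\alpha=1/4$. Wu \cite{Wu25} found that smaller exponents are possible when $X$ is one-dimensional and $E_S$ is replaced by Guth's broad operator \cite{Gu16}. These two notions are defined as follows.

\begin{definition}
Fix a boundedly overlapping cover $\Sigma$ of $S$ by arcs of length $K^{-1}$, and put $f_\sigma=f\mathbf 1_\sigma$ for $\sigma\in\Sigma$. For a positive integer $A$, the broad operator $\Br_AE_Sf(x)$ is the $A$-th largest of the numbers $|E_Sf_\sigma(x)|$, and is $0$ if $A>\#\Sigma$.
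\end{definition}

\begin{definition}
A finite set $P\subseteq\R^2$ is a Katz--Tao $(\delta,1)$-set if each ball of radius $t\in[\delta,1]$ contains $O(t/\delta)$ of its points. A union of $\delta$-balls is a Katz--Tao $(\delta,1)$-set if the set of centers is one.
\end{definition}

For such sets, Wu \cite[Theorem~1.3]{Wu25} obtained the exponent $2/9$ and showed that no exponent below $1/6$ is possible. Cao, Guo, Li and Wang \cite{CGLW26} treated Katz--Tao sets of other dimensions. Zhao and Zhao \cite{ZZ26} then lowered $2/9$ to $13/62$, and conjectured that $1/6$ is correct for the parabola. The purpose of this note is to give a simpler proof of their result.

\begin{theorem}[{\cite[Theorem~1.3]{ZZ26}}]\label{thm:main}
Suppose that $R\geqslant2$, $0<\eps\ll1$, $2\leqslant K\leqslant R^{\eps^4}$, $0<\eps'<\log K/\log R$ and $A\geqslant R^{\eps'}$. For every union of unit balls $X\subseteq B(0,R)$ whose $R^{-1}$-dilate is a Katz--Tao $(R^{-1},1)$-set,
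\begin{equation}\label{eq:main}
 \|\Br_AE_Sf\|_{L^2(X)}\leqslant C_{\eps,\eps'}R^\eps|X|^{13/62}\|f\|_{L^2(S)}.
\end{equation}
\end{theorem}

Constants may depend on $S$, on the overlap of $\Sigma$ and on the Katz--Tao constant of $X$. We quote two theorems, refined decoupling \cite{GIOW20} and the two-ends Furstenberg estimate \cite{WW24,WW25}, both of which are also used in \cite{Wu25,ZZ26}. No weighted estimate or lemma from the latter two papers is assumed.

\subsection{Outline of the proof}

We keep Wu's way of combining these two theorems. We also keep the main observation of \cite{ZZ26}, which determines the exponent: the squares on which $X$ is densest form a Katz--Tao family, so the incidence estimate applies to wide tubes through them, and if there are few such tubes then the frequency support is small. The argument is shortened in three ways.

First, we build wave packets of any width $\rho\in[r^{1/2},r]$ and prove a single lemma that passes from a square of side $r$ to its subsquares of side $\rho$ (Lemma~\ref{lem:count}). Every local estimate follows from it in a few lines. It takes the place of the low density estimate, the coarse tube construction and the bilinear lemmas of \cite{ZZ26}, and of the two radius bounds imported there from \cite{Wu25}. The passage between these two scales is a form of ball inflation; compare \cite{GLW26}.

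Second, we attach to each point of $X$ two squares that maximize a density. This replaces the nested stopping times and the density layers of \cite{ZZ26}.

Third, there is no induction on scales and no two-ends reduction of the wave packets. In \cite{Wu25,ZZ26} these serve to produce the term $|X|r^{-1/2}$. We get this term directly from the decay of $\widehat{\sigma_S}$ and the Riesz representation theorem (Lemma~\ref{lem:local}), and then work at the single scale $r\sim|X|^{36/31}$.

\section{Preliminaries}

Fix $\eps,\eps',K,R$ as in Theorem~\ref{thm:main}. Since $|E_Sf|\lesssim\|f\|_2$, we may take $R$ large in terms of $\eps$ and $\eps'$. The notation $U\lessapprox V$ means $U\leqslant C_{\eps,\eps'}R^{C\eps^2}V$ with $C$ absolute. In particular $K\lessapprox1$ and $\log R\lessapprox1$.

All squares are dyadic, with side length $\ell(Q)\geqslant1$. A $\rho$-square is a square of side $\rho$. We call a family of $\rho$-squares \emph{Katz--Tao} if each square $Q$ with $\ell(Q)\geqslant\rho$ contains at most $2\ell(Q)/\rho$ of them. The set $X$ of Theorem~\ref{thm:main}, if nonempty, satisfies $1\lesssim|X|\lesssim R$ and
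\begin{equation}\label{eq:KT}
 |X\cap Q|\lesssim\ell(Q)\quad\text{for every square }Q.
\end{equation}

\subsection{Some reductions}

Cover $S$ by $O(1)$ arcs, each a graph after a rotation, so that every $\sigma$ lies in one of them. Among any $A$ elements of $\Sigma$, at least $cA$ lie in the same graph. After dividing $A$ by a constant, we may therefore replace $E_S$ by
\[
 Ef(x)=\int e^{i(x_1\xi+x_2\Phi(\xi))}f(\xi)\dd\xi .
\]
Now $\Sigma$ consists of boundedly overlapping intervals of length $\sim K^{-1}$ inside a fixed compact interval, near which $\Phi$ is smooth and $|\Phi''|\sim1$.

It is convenient to let the pieces $f_\sigma$ be unrelated. A family $F=(f_\sigma)_{\sigma\in\Sigma}$ in $L^2(\R)$ is \emph{admissible} if each $f_\sigma$ is supported within distance $O(K^{-1})$ of $\sigma$. Put $\|F\|^2=\sum_\sigma\|f_\sigma\|_2^2$, and let $\Br_AEF(x)$ be the $A$-th largest of the $|Ef_\sigma(x)|$. By Cauchy--Schwarz,
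\begin{equation}\label{eq:trivial}
 |\Br_AEF(x)|^2\leqslant\max_\sigma|\supp f_\sigma|\,\|F\|^2 .
\end{equation}

\begin{lemma}\label{lem:triangle}
Let $F_j=(f_{j,\sigma})_\sigma$ for $1\leqslant j\leqslant L$, and let $A'=\lceil A/L\rceil$. If $|Ef_\sigma(x)|\leqslant h+\sum_j|Ef_{j,\sigma}(x)|$ for every $\sigma$, where $h\geqslant0$, then
\[
 \Br_AEF(x)\leqslant h+\sum_j\Br_{A'}EF_j(x).
\]
\end{lemma}

\begin{proof}
For each $j$, fewer than $A/L$ indices $\sigma$ have $|Ef_{j,\sigma}(x)|>\Br_{A'}EF_j(x)$. So fewer than $A$ indices are exceptional for some $j$.
\end{proof}

From now on $F$ is admissible and $A$ is any integer with $A\geqslant R^{\eps'}(\log R)^{-O(1)}$, so that $A\geqslant R^{\eps'/2}$. Lemma~\ref{lem:count} will divide $A$ by $O(\log^2R)$ and enlarge the supports by at most $K^{-1}$. Its applications are nested at most three deep, so the constants in these conventions stay bounded. For small $\eps$, Theorem~\ref{thm:main} follows from the next statement.

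\begin{proposition}\label{prop:main}
If $X$ satisfies \eqref{eq:KT} and $1\lesssim|X|\lesssim R$, then
\[
 \|\Br_AEF\|_{L^2(X)}^2\lessapprox|X|^{13/31}\|F\|^2 .
\]
\end{proposition}

\subsection{Wave packet decomposition}\label{sec:packets}

Let $Q_0=[0,r)^2$, let $\rho\in[r^{1/2},r]$ be dyadic, and put $w=\rho/r$, so that $w\geqslant1/\rho$. Fix $0<\eta\leqslant\eps^2$, small enough for Theorem~\ref{thm:dec} below. Partition the frequency line into intervals $\theta$ of length $w$, and the spatial line into intervals $v$ of length $r^\eta\rho$. Denote their centers by $c_\theta$ and $c_v$.

Take a Schwartz function $\varphi\geqslant0$ with $\int\varphi=1$ and $\supp\widehat\varphi\subseteq[-1,1]$. The functions $\psi_v=\mathbf 1_v*\rho^{-1}\varphi(\cdot/\rho)$ are nonnegative and sum to $1$. For $f$ as above, define a packet $f_T$ and a tube $T=T_{\theta,v}$ by
\[
 Ef_T(y,0)=\psi_v(y)\,E(f\mathbf 1_\theta)(y,0),\qquad
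 T=\{x\in Q_0:|x_1+x_2\Phi'(c_\theta)-c_v|\leqslant Cr^\eta\rho\},
\]
where $C$ is a large constant. Tubes are distinguished by their labels $(\theta,v)$.

\begin{lemma}\label{lem:packets}
We have $f=\sum_Tf_T$, and the following hold.
\begin{itemize}
\item[\textbf{WP1}] $f_T$ is supported in $3\theta$, and within distance $1/\rho$ of $\supp f$.
\item[\textbf{WP2}] $\sum_T\|f_T\|_2^2\leqslant\|f\|_2^2$.
\item[\textbf{WP3}] $\sum_{T\not\ni x}|Ef_T(x)|\lesssim_Nr^{-N}\|f\|_2$ for all $x\in Q_0$ and all $N$.
\item[\textbf{WP4}] For each $\theta$, a $\rho$-square meets $O(1)$ of the tubes $T_{\theta,v}$.
\end{itemize}
\end{lemma}

\begin{proof}
WP1 holds because $\supp\widehat{\psi_v}\subseteq[-1/\rho,1/\rho]$. WP2 follows from Plancherel's theorem, and WP4 is clear. For WP3, let $\chi$ be a bump function adapted to $\theta$ and equal to $1$ on $3\theta$. Then
\[
 Ef_T(x)=\frac1{2\pi}\int\psi_v(y)\,E(f\mathbf 1_\theta)(y,0)\,E\chi(x_1-y,x_2)\dd y .
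\]
Put $z=x_1+x_2\Phi'(c_\theta)$. The phase in $E\chi(x_1-y,x_2)$ has derivative $z-y+O(\rho)$. Integration by parts therefore bounds this factor by $C_Nw(|y-z|/\rho)^{-N}$ when $|y-z|\geqslant\frac12Cr^\eta\rho$. For the remaining $y$, the sum of $\psi_v(y)$ over the $v$ with $x\notin T_{\theta,v}$ is $O_N(r^{-N})$.
\end{proof}

\subsection{Main tools}

The first tool is the refined decoupling theorem of Guth, Iosevich, Ou and Wang \cite[Theorem~4.2]{GIOW20}. We use the form in \cite[Theorem~2.5]{Wu25}, with the bound $\|Ef_T\|_6\lesssim\|f_T\|_2$ inserted.

\begin{theorem}\label{thm:dec}
Let $r^{1/2}\leqslant\rho<2r^{1/2}$, let $\|f\|_2\leqslant1$, and let $\mathbb W$ be a set of tubes with $\|f_T\|_2^2\sim\nu$. Let $U\subseteq Q_0$ be a union of $\rho$-squares, none of which meets more than $M$ tubes of $\mathbb W$. If $\eta$ is small in terms of $\eps$, then for every $N$,
\[
 \int_U\Big|\sum_{T\in\mathbb W}Ef_T\Big|^6\lesssim_{\eps,N}r^{\eps^2}M^2\nu^3\,\#\mathbb W+r^{-N}.
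\]
\end{theorem}

The second tool is the two-ends Furstenberg estimate of Wang and Wu. The statement below is \cite[Theorem~1.5]{WW25} with $t=1$, applied to the shading by $\delta$-balls centered at the given points; see also \cite[Theorem~2.1]{WW24}.

\begin{theorem}\label{thm:furst}
Let $0<\eps_2<\eps_1<1$. Let $\mathcal L$ be a family of lines whose slopes and intercepts form a bounded, $\delta$-separated Katz--Tao $(\delta,1)$-set. On each $L\in\mathcal L$, let $P_L$ be a $\gtrsim\delta$-separated set of at least $M$ points in $B(0,O(1))$. Assume that each segment of length $\delta^{\eps_1}$ contains $\lesssim\delta^{\eps_2}\#P_L$ points of $P_L$. Then the $\delta$-neighborhood of $\bigcup_LP_L$ has area
\[
 \gtrsim_{\eps_1,\eps_2}\delta^{2+\eps_1}M^{3/2}\delta^{1/2}\,\#\mathcal L .
\]
\end{theorem}

\section{Tube counting}

In this section and the next, $Q_0$ is a square of side $r\leqslant R^2$. Modulating the $f_\sigma$ allows us to assume that $Q_0=[0,r)^2$.

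The lemma below replaces $F$, on each $\rho$-square $B$, by a family $F_B$ of energy about $\mu$ whose components have support of measure about $mw$. Parts (ii) and (iii) bound the total energy of these families, and (iii) improves as the support grows. The proof follows the first method of \cite[Section~2.3]{Wu25}. For wide tubes, the two counts correspond to \cite[Lemma~3.3]{ZZ26}.

\begin{lemma}\label{lem:count}
Let $Y\subseteq Q_0$ be measurable and $\|F\|\leqslant1$. Let $\rho\in[r^{1/2},r]$ be dyadic and $w=\rho/r$. Then there are numbers $m\geqslant1$, $\mu>0$ and $A'\gtrsim A/\log^2R$, a family $\cB$ of $\rho$-squares meeting $Y$, and admissible families $F_B=(f_{B,\sigma})_\sigma$ such that
\begin{equation}\label{eq:count}
 \|\Br_AEF\|_{L^2(Y)}^2\lessapprox1+\sum_{B\in\cB}\|\Br_{A'}EF_B\|_{L^2(Y\cap B)}^2
\end{equation}
and the following hold.
\begin{itemize}
\item[(i)] $\|F_B\|^2\lessapprox\mu$. Each $f_{B,\sigma}$ is supported in $O(m)$ intervals of length $w$, and within distance $1/\rho$ of $\supp f_\sigma$.
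\item[(ii)] $\mu\,\#\cB\lessapprox(\#\cB)^{1/2}$.
\item[(iii)] $\mu\,\#\cB'\lessapprox(mw)^{-1/2}$ for every Katz--Tao family $\cB'\subseteq\cB$.
\item[(iv)] If $\rho<2r^{1/2}$, then $\sum_{B\in\cB}\|\Br_{A'}EF_B\|_{L^6(B)}^6\lessapprox\mu^2$.
\end{itemize}
\end{lemma}

\begin{proof}
If $w>R^{-\eps^2}$, take all $\rho$-squares meeting $Y$, with $F_B=F$, $A'=A$, $\mu=1$ and $m=1/w$. All claims then hold because $\#\cB\leqslant w^{-2}\lessapprox1$, and because $r<4w^{-2}$ in (iv).

Assume that $w\leqslant R^{-\eps^2}$. Then $1/\rho\leqslant w\leqslant w^{\eps^2}\leqslant K^{-1}$. Also $r\geqslant R^{2\eps^2}$, so errors of size $O_N(r^{-N})$ are smaller than any power of $R^{-1}$.

\textbf{Step 1.} Pigeonholing. Decompose each $f_\sigma$ as in Section~\ref{sec:packets}, regarding tubes that come from different $\sigma$ as distinct. There are $O(R^3)$ nonempty tubes, so the packets among them with $\|f_T\|_2^2\leqslant R^{-20}$ contribute $O(R^{-7})$ to $Ef_\sigma$. For dyadic $\nu\in[R^{-20},1]$, let $\T_\sigma$ be the set of nonempty tubes of $f_\sigma$ with $\nu/2<\|f_T\|_2^2\leqslant\nu$. For dyadic $m\geqslant1$ and a $\rho$-square $B$, put
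\[
 \T_\sigma(B)=\{T\in\T_\sigma:T\cap B\neq\varnothing\},\qquad
 \Sigma(B)=\{\sigma:m\leqslant\#\T_\sigma(B)<2m\}.
\]
Let $f_{B,\sigma}=\sum_{T\in\T_\sigma(B)}f_T$ if $\sigma\in\Sigma(B)$, and $f_{B,\sigma}=0$ otherwise.

These objects depend on $(\nu,m)$, and there are $O(\log^2R)$ such pairs. By WP3, the sum of $Ef_{B,\sigma}$ over all pairs equals $Ef_\sigma+O(R^{-7})$ on $B$. By Lemma~\ref{lem:triangle}, one pair $(\nu,m)$ satisfies \eqref{eq:count} with the sum taken over all $B$. Fix this pair. Since $\Br_{A'}EF_B=0$ when $\#\Sigma(B)<A'$, we may let $\cB$ consist of the squares that meet $Y$ and have $\#\Sigma(B)\geqslant A'$.

Set $\mu=m\nu$ and $\T=\bigcup_\sigma\T_\sigma$. By WP2,
\begin{equation}\label{eq:energy}
 \#\T\leqslant2/\nu .
\end{equation}
By WP1 and WP4, the packets in $f_{B,\sigma}$ have boundedly overlapping supports. Thus $\|F_B\|^2\lesssim Km\nu$, and (i) follows.

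\textbf{Step 2.} Pairs of tubes. As $A'$ is large, each $B\in\cB$ meets at least $m^2$ pairs of tubes of $\T$ that form an angle $\gtrsim K^{-1}$. The two tubes of such a pair meet $O(K^2r^{2\eta})$ common $\rho$-squares. Hence $m^2\#\cB\lessapprox(\#\T)^2$, and (ii) follows from \eqref{eq:energy}.

\textbf{Step 3.} The incidence estimate. To $B\in\cB'$ with center $(b_1,b_2)$, associate the line
\[
 L_B=\{(a,(b_1+b_2a)/r):a\in\R\}.
\]
The parameters of these lines form a $w$-separated Katz--Tao $(w,1)$-set. Let $P_B$ consist of the points of $L_B$ with $a=\Phi'(c_\theta)$, where $T_{\theta,v}\in\T_\sigma(B)$ for some $v$ and some $\sigma\in\Sigma(B)$. These points are $\gtrsim w$-separated.

By WP4, each $\sigma\in\Sigma(B)$ contributes $\sim m$ points, and only $O(1)$ indices $\sigma$ contribute to any segment of length $K^{-1}$. So $\#P_B\gtrsim mA'$, while a segment of length $w^{\eps^2}$ contains $O(m)$ points. Since $w\geqslant R^{-1}$, we have $A'\geqslant w^{-\eps'/2}$. Theorem~\ref{thm:furst} therefore applies with $\delta=w$, $M=m$, $\eps_1=\eps^2$ and $\eps_2=\eps'/2$.

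If $T_{\theta,v}$ meets $B$, the corresponding point of $P_B$ lies within $O(r^\eta w)$ of $(\Phi'(c_\theta),c_v/r)$, which depends only on the tube. So the $w$-neighborhood of $\bigcup_BP_B$ has area $\lessapprox w^2\#\T$, and we obtain
\[
 m^{3/2}w^{1/2}\,\#\cB'\lessapprox\#\T .
\]
Together with \eqref{eq:energy}, this is (iii).

\textbf{Step 4.} Decoupling. Let $U_\sigma$ be the union of the $B\in\cB$ with $\sigma\in\Sigma(B)$. Each such $B$ meets fewer than $2m$ tubes of $\T_\sigma$, and on it $Ef_{B,\sigma}=\sum_{T\in\T_\sigma}Ef_T+O_N(r^{-N})$. Apply Theorem~\ref{thm:dec} on each $U_\sigma$ and sum over $\sigma$. Since $\nu\geqslant R^{-20}$, the errors are absorbed, and
\[
 \sum_{B\in\cB}\sum_\sigma\int_B|Ef_{B,\sigma}|^6\lessapprox m^2\nu^3\,\#\T\lesssim\mu^2 .
\]
This proves (iv).
\end{proof}

\section{A local estimate}

\subsection{Consequences of the tube count}

Estimate \eqref{eq:density} below is Wu's radius bound, with the density kept as in \cite[Lemma~3.2]{ZZ26}. Estimates \eqref{eq:supp1} and \eqref{eq:supp2} are versions of \cite[Lemmas~2.13 and~4.2]{ZZ26}. Here all three come from one computation.

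\begin{lemma}\label{lem:three}
Let $r^{-1/2}\lesssim\gamma\lesssim1$. Suppose that $Y\subseteq Q_0$ satisfies $|Y\cap Q|\lesssim\gamma\ell(Q)$ for all squares $Q\subseteq Q_0$ with $\ell(Q)\geqslant r^{1/2}$. Then
\begin{equation}\label{eq:density}
 \|\Br_AEF\|_{L^2(Y)}^2\lessapprox\gamma^{4/5}r^{2/5}\|F\|^2 .
\end{equation}
If each $f_\sigma$ is supported in $O(n)$ intervals of dyadic length $\tau$, where $n\geqslant1$, then also
\begin{align}
 \|\Br_AEF\|_{L^2(Y)}^2&\lessapprox n^{1/2}\big((r\tau)^{1/2}+r^{1/4}\big)\|F\|^2,\label{eq:supp1}\\
 \|\Br_AEF\|_{L^2(Y)}^2&\lessapprox n(r\tau)^{1/2}\|F\|^2\qquad\text{if }r^{-1}\leqslant\tau\leqslant r^{-1/2}.\label{eq:supp2}
\end{align}
\end{lemma}

\begin{proof}
Normalize $\|F\|=1$ and apply Lemma~\ref{lem:count}, with $\rho$ to be chosen. The three claimed bounds are $\gtrsim1$, so it suffices to estimate the sum in \eqref{eq:count}, which we call $J$. Put $s=mw$ and $Y'=Y\cap\bigcup_{B\in\cB}B$.

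We bound $|Y'|$ by the usual discrete Frostman argument (see \cite{FO14}). Choose a maximal $\cB'\subseteq\cB$ such that each square $Q\subseteq Q_0$ with $\ell(Q)\geqslant\rho$ contains at most $\ell(Q)/\rho$ members of $\cB'$. Call $Q$ full if equality holds. By maximality, every $B\in\cB$ lies in a full square. The maximal full squares are disjoint, and their sides add up to at most $\rho\,\#\cB'$. By (iii),
\begin{equation}\label{eq:mass}
 |Y'|\lesssim\gamma\rho\,\#\cB'\lessapprox\gamma\rho\,\mu^{-1}s^{-1/2}.
\end{equation}
Combining this with \eqref{eq:trivial} and (i), we get
\begin{equation}\label{eq:master}
 J\lessapprox\gamma\rho\,s^{-1/2}\min\{s,\ n(\tau+1/\rho)\},
\end{equation}
where the second entry is available under the support hypothesis.

First take $r^{1/2}\leqslant\rho<2r^{1/2}$. Then \eqref{eq:master} gives $J\lessapprox\gamma r^{1/2}s^{1/2}$. H\"older's inequality, (iv) and \eqref{eq:mass} give
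\[
 J\lessapprox(\mu|Y'|)^{2/3}\lessapprox(\gamma r^{1/2})^{2/3}s^{-1/3}.
\]
Multiplying these two bounds with exponents $2/5$ and $3/5$ proves \eqref{eq:density}. Replacing the minimum in \eqref{eq:master} by the geometric mean of its entries proves \eqref{eq:supp1}.

Finally, take $\rho=1/\tau$. Then $s\geqslant w=(r\tau)^{-1}$, and the second entry in \eqref{eq:master} proves \eqref{eq:supp2}.
\end{proof}

\begin{lemma}\label{lem:KT}
Let $Y\subseteq Q_0$ satisfy \eqref{eq:KT}. Suppose that, for some dyadic $\rho\in[r^{1/2},r^{13/18}]$, the $\rho$-squares meeting $Y$ form a Katz--Tao family. Then
\[
 \|\Br_AEF\|_{L^2(Y)}^2\lessapprox r^{13/36}\|F\|^2 .
\]
\end{lemma}

\begin{proof}
Normalize $\|F\|=1$, apply Lemma~\ref{lem:count} with this $\rho$, and let $J$ be the sum in \eqref{eq:count}. By (iii), we have $\sum_B\|F_B\|^2\lessapprox(mw)^{-1/2}$. We now use Lemma~\ref{lem:three} on each $B$, with $\gamma=1$ and $(n,\tau)=(m,w)$.

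If $\rho\geqslant r^{5/9}$, then \eqref{eq:supp1} gives
\[
 J\lessapprox(mw)^{-1/2}m^{1/2}\big((\rho w)^{1/2}+\rho^{1/4}\big)=\rho^{1/2}+r^{1/2}\rho^{-1/4}\lesssim r^{13/36}.
\]
If $\rho<r^{5/9}$, then $\rho^{-1}\leqslant w\leqslant\rho^{-1/2}$. The geometric mean of \eqref{eq:density} and \eqref{eq:supp2} gives
\[
 J\lessapprox(mw)^{-1/2}\rho^{1/5}m^{1/2}(\rho w)^{1/4}=\rho^{1/5}r^{1/4}\leqslant r^{13/36}.\qedhere
\]
\end{proof}

\subsection{Densest squares}

We find Katz--Tao families by maximizing a density, a device familiar from Wolff's two-ends argument \cite{Wo95}.

\begin{proposition}\label{prop:local}
If $X\subseteq Q_0$ satisfies \eqref{eq:KT} and $|X|\lesssim r^{31/36}$, then
\[
 \|\Br_AEF\|_{L^2(X)}^2\lessapprox r^{13/36}\|F\|^2 .
\]
\end{proposition}

\begin{proof}
Normalize $\|F\|=1$ and write $d(Q)=|X\cap Q|/\ell(Q)\lesssim1$. For $x\in X$, let $B_1(x)$ maximize $d$ among the subsquares of $Q_0$ that contain $x$ and have side at least $r^{1/2}$. Let $B_2(x)$ maximize $d$ among the subsquares of $B_1(x)$ that contain $x$ and have side at least $\ell(B_1(x))^{1/2}$. In case of a tie, take the largest square.

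\textbf{Step 1.} Low density. The set where $d(B_1(x))\leqslant r^{-7/144}$ satisfies the hypothesis of Lemma~\ref{lem:three} with $\gamma=r^{-7/144}$. By \eqref{eq:density}, it contributes $\lessapprox r^{2/5-7/180}=r^{13/36}$.

The rest of $X$ splits into $O(\log^4R)$ sets $Y$, on each of which
\[
 \ell(B_i(x))=\rho_i,\qquad\gamma_i\leqslant d(B_i(x))<2\gamma_i\qquad(i=1,2),
\]
with $r^{-7/144}\lesssim\gamma_1\leqslant\gamma_2\lesssim1$. Fix such a set $Y$.

\textbf{Step 2.} Katz--Tao families. Each $\rho_1$-square meeting $Y$ is $B_1(x)$ for some $x\in Y$, so it carries mass at least $\gamma_1\rho_1$ of $X$. A square $Q\subseteq Q_0$ containing it has $|X\cap Q|<2\gamma_1\ell(Q)$, by the choice of $B_1(x)$. Hence these $\rho_1$-squares form a Katz--Tao family, with at most $|X|/(\gamma_1\rho_1)$ members. For the same reason, inside each of them the $\rho_2$-squares meeting $Y$ form a Katz--Tao family.

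If $\rho_1\leqslant r^{13/18}$, Lemma~\ref{lem:KT} gives the required bound on $Y$.

\textbf{Step 3.} Large squares. Suppose that $\rho_1>r^{13/18}$, and apply Lemma~\ref{lem:count} to $Y$ with $\rho=\rho_1$. Let $B\in\cB$.

If $\rho_2\geqslant r^{1/2}$, then $B_2(x)$ was a candidate for $B_1(x)$, so $d(B_2(x))<2\gamma_1$ on $Y$. Thus \eqref{eq:density} applies to $Y\cap B$ in the square $B$, with $\gamma=\gamma_1$. If $\rho_2<r^{1/2}$, then $\rho_1^{1/2}\leqslant\rho_2<\rho_1^{9/13}\leqslant\rho_1^{13/18}$, so Lemma~\ref{lem:KT} applies to $Y\cap B$ in the square $B$. In both cases
\[
 \|\Br_{A'}EF_B\|_{L^2(Y\cap B)}^2\lessapprox\big(\gamma_1^{4/5}\rho_1^{2/5}+\rho_1^{13/36}\big)\mu .
\]
By (ii) and Step~2, we have $\mu\,\#\cB\lessapprox r^{31/72}(\gamma_1\rho_1)^{-1/2}$. Summing over $B$, we find
\begin{align*}
 \|\Br_AEF\|_{L^2(Y)}^2
 &\lessapprox1+r^{31/72}\big(\gamma_1^{3/10}\rho_1^{-1/10}+\gamma_1^{-1/2}\rho_1^{-5/36}\big)\\
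 &\lesssim1+r^{31/72}\big(r^{-13/180}+r^{7/288-65/648}\big).
\end{align*}
Both $\frac{13}{180}$ and $\frac{65}{648}-\frac7{288}=\frac{197}{2592}$ exceed $\frac5{72}$. The right-hand side is therefore $O(r^{13/36})$.
\end{proof}

\section{Proof of the main theorem}

It remains to localize to squares of side $r$. The use of the decay of $\widehat{\sigma_S}$ for this purpose goes back to Bourgain \cite{Bo91} and Tao \cite{Tao99}. The broad operator is not linear, so we need a decomposition of $Ef$ itself rather than a bound for its norm. The Hilbert space argument that provides one is an instance of Douglas's factorization lemma \cite{Do66}.

\begin{lemma}\label{lem:local}
Let $r\geqslant1$, and let $X$ be covered by finitely many squares $Q$ at mutual distance at least $r$. Let $f\in L^2(I)$, where $I$ is an interval in the domain of $\Phi$. Then there are $f_Q\in L^2(I)$ and $h\in L^2(X)$ such that $Ef=Ef_Q+h$ almost everywhere on $X\cap Q$, and
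\[
 \sum_Q\|f_Q\|_2^2\leqslant\|f\|_2^2,\qquad\|h\|_{L^2(X)}^2\lesssim|X|r^{-1/2}\|f\|_2^2 .
\]
\end{lemma}

\begin{proof}
View $E$ as an operator from $L^2(I)$ to $L^2(X)$. The kernel of $EE^*$ is $E\mathbf 1_I(x-y)$. By van der Corput's lemma, it is $O(r^{-1/2})$ when $x$ and $y$ lie in different squares. Since $\|g\|_1^2\leqslant|X|\,\|g\|_2^2$, every $g\in L^2(X)$ satisfies
\[
 \|E^*g\|_2^2\leqslant\sum_Q\|E^*(g\mathbf 1_Q)\|_2^2+\kappa^2\|g\|_2^2,\qquad\kappa^2=C|X|r^{-1/2}.
\]
The right-hand side is the squared norm of the vector $Vg=\big((E^*(g\mathbf 1_Q))_Q,\kappa g\big)$ in the Hilbert space $\bigoplus_QL^2(I)\oplus L^2(X)$. Hence $Vg\mapsto\langle g,Ef\rangle=\langle E^*g,f\rangle$ is a linear functional of norm at most $\|f\|_2$ on the range of $V$. It is represented by a vector $((f_Q)_Q,u)$ of norm at most $\|f\|_2$. In other words,
\[
 \langle g,Ef\rangle=\sum_Q\langle g\mathbf 1_Q,Ef_Q\rangle+\kappa\langle g,u\rangle\quad\text{for all }g\in L^2(X).
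\]
Take $h=\kappa u$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Choose a dyadic $r\geqslant1$ with $r^{31/36}\sim|X|$, so that $r\leqslant R^2$. The $r$-squares fall into four classes, within each of which the squares are at mutual distance at least $r$. It suffices to treat the part of $X$ covered by one class.

Apply Lemma~\ref{lem:local} to each $f_\sigma$, on an interval around $\sigma$ of length $O(K^{-1})$. This produces admissible families $F_Q$ with $\sum_Q\|F_Q\|^2\leqslant\|F\|^2$, and errors $h_\sigma$. By Lemma~\ref{lem:triangle} with $L=1$,
\[
 \Br_AEF\leqslant\Br_AEF_Q+\Big(\sum_\sigma|h_\sigma|^2\Big)^{1/2}\quad\text{almost everywhere on }X\cap Q .
\]
Proposition~\ref{prop:local} applies to each $X\cap Q$. Summing over $Q$, we conclude that
\[
 \|\Br_AEF\|_{L^2(X)}^2\lessapprox\big(r^{13/36}+|X|r^{-1/2}\big)\|F\|^2\sim|X|^{13/31}\|F\|^2 .
\]
This proves Proposition~\ref{prop:main}, and with it Theorem~\ref{thm:main}.
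\end{proof}

\begin{thebibliography}{CGLW26}

\bibitem[Bo91]{Bo91} J. Bourgain, \emph{Besicovitch type maximal operators and applications to Fourier analysis}, Geom. Funct. Anal. \textbf{1} (1991), 147--187.

\bibitem[CGLW26]{CGLW26} Z. Cao, F. Guo, J. Li and X. Wang, \emph{A weighted restriction estimate in $\R^2$}, arXiv:2609.12587.

\bibitem[Do66]{Do66} R. G. Douglas, \emph{On majorization, factorization, and range inclusion of operators on Hilbert space}, Proc. Amer. Math. Soc. \textbf{17} (1966), 413--415.

\bibitem[FO14]{FO14} K. F\"assler and T. Orponen, \emph{On restricted families of projections in $\R^3$}, Proc. Lond. Math. Soc. (3) \textbf{109} (2014), 353--381.

\bibitem[GLW26]{GLW26} S. Gan, B. Liu and S. Wu, \emph{Lebesgue measure of distance sets and $L^2$ ball inflation}, arXiv:2610.05015.

\bibitem[Gu16]{Gu16} L. Guth, \emph{A restriction estimate using polynomial partitioning}, J. Amer. Math. Soc. \textbf{29} (2016), 371--413.

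\bibitem[GIOW20]{GIOW20} L. Guth, A. Iosevich, Y. Ou and H. Wang, \emph{On Falconer's distance set problem in the plane}, Invent. Math. \textbf{219} (2020), 779--830.

\bibitem[Tao99]{Tao99} T. Tao, \emph{The Bochner--Riesz conjecture implies the restriction conjecture}, Duke Math. J. \textbf{96} (1999), 363--375.

\bibitem[WW24]{WW24} H. Wang and S. Wu, \emph{Restriction estimates using decoupling theorems and two-ends Furstenberg inequalities}, arXiv:2411.08871.

\bibitem[WW25]{WW25} H. Wang and S. Wu, \emph{Two-ends Furstenberg estimates in the plane}, arXiv:2509.21869.

\bibitem[Wo95]{Wo95} T. Wolff, \emph{An improved bound for Kakeya type maximal functions}, Rev. Mat. Iberoamericana \textbf{11} (1995), 651--674.

\bibitem[Wu25]{Wu25} S. Wu, \emph{Weighted $L^2$ estimates with applications to $L^p$ problems}, arXiv:2506.02650.

\bibitem[ZZ26]{ZZ26} Yingyu Zhao and Yunhao Zhao, \emph{An improved weighted broad $L^2$ estimate in $\R^2$}, arXiv:2611.21374.

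\end{thebibliography}

\end{document}
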